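\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Links of complex tangents by corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kasuya and Takase proved that a link in a closed orientable $3$-manifold
is the set of complex tangents of a generic smooth embedding into $\C^3$
exactly when it is null-homologous over the integers.
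We give a short elementary proof, in which two coordinates of an embedding
are kept fixed and the third is corrected by explicit formulae.
Neither singularity theory nor the $h$-principle for totally real maps is invoked.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}
Let $F$ be a smooth immersion of a $3$-manifold $M$ into $\C^3$.
The tangent space $dF_p(T_pM)$ either spans $\C^3$ over $\C$ or contains a complex line.
In the second case $p$ is called \textit{a complex tangent},
and an immersion without such points is called \textit{totally real}.
Every closed orientable $3$-manifold has a totally real embedding
(Gromov \cite{Gr}, Forstneri\v{c} \cite{Fo}),
while the complex tangents of a generic embedding form a link.

The purpose of this note is to give a short proof of the theorem of
Kasuya and Takase \cite{KT} that the links which occur in this way are
precisely those with $[L]=0$ in $H_1(M;\Z)$.
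The question goes back to Elgindi \cite{El1,El2}, who realised all knot types in $S^3$
by embeddings of finite differentiability with one degenerate point.
Kasuya and Takase refine a theorem of Saeki \cite{Sa} on the singular sets of
stable maps to the plane. To do so they use band surgeries and lift generic homotopies
of stable maps to $\R^4$ case by case. This gives an immersion into $\C^3$,
whose double points they remove by the relative $h$-principle for totally real embeddings.
The same $h$-principle underlies the later work of Elgindi \cite{El3}
on the complex lines along the link and of Slapar and Strle \cite{SS}
on the cancellation of sublinks.

Our proof never creates a double point.
We start from an embedding $(g,h)\co M\to\C^2\times\C$ for which $g$ is an immersion,
and replace $h$ by a uniformly close function $u$.
The map $(g,u)$ is then automatically an embedding, and its complex tangents are
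the zeros of $Zu$, where $Z$ is a complex vector field depending only on $g$
(\S\ref{sect:graph}).
It remains to prescribe the zeros of this one derivative (Theorem~\ref{thm:zeros}).
Two terms of a Taylor expansion put the required zeros on $L$,
and an explicit oscillating term (Proposition~\ref{prop:corr}) removes all the others.

Beyond textbook facts, we quote only two results, both in order to find $(g,h)$.
One is Hirsch's theorem that $M$ embeds in $\R^5$.
The other is the Compression Theorem, which serves the same purpose in \cite{KT}
and can in fact be dispensed with (Remark~\ref{rmk:compress}).
For $M=S^3$ neither is needed, and we find that every link is realised by
a graph over the round sphere (Corollary~\ref{cor:sphere}).
The construction also shows that the homological condition ceases to be necessary
if non-generic embeddings are admitted (Remark~\ref{rmk:generic}).

Throughout, manifolds and maps are of class $C^\infty$, and functions are
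complex-valued unless we call them real. Cut-off functions take values in $[0,1]$.
We denote by $M$ a closed orientable $3$-manifold with a fixed volume form $\Omega$.
\textit{A link} is a closed $1$-dimensional submanifold $L\subset M$, possibly empty,
and $[L]=0$ means that $L$, suitably oriented, is zero in $H_1(M;\Z)$.

\section{Complex tangents and null-homologous links}\label{sect:ct}
For an immersion $F=(F_1,F_2,F_3)\co M\to\C^3$, define the function $\Delta_F$ by
\[
dF_1\wedge dF_2\wedge dF_3=\Delta_F\,\Omega .
\]
We have $\Delta_F(p)\ne0$ if and only if $dF_p(T_pM)$ spans $\C^3$ over $\C$.
Hence the complex tangents of $F$ are the zeros of $\Delta_F$.
This description is classical (cf.\ Webster \cite{We}).

\begin{definition}
\textit{A defining function} of a link $L$ is a function $\varphi\co M\to\C$
which has $0$ as a regular value and satisfies $\varphi^{-1}(0)=L$.
An immersion $F$ is \textit{generic} if $0$ is a regular value of $\Delta_F$.
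\end{definition}

\begin{remark}
This is the genericity used in \cite[\S2]{KT}, namely the transversality of the
Gauss map to the set of real $3$-planes containing a complex line.
Indeed, a real $3$-frame in $\C^3$ is a matrix of complex rank at least two,
so the complex determinant is a submersion on the space of frames,
and its zeros are the frames of those planes.
\end{remark}

\begin{proposition}\label{prop:def}
A link $L$ has a defining function if and only if $[L]=0$.
\end{proposition}

\begin{proof}
Recall that if a section of a complex line bundle is transverse to the zero section,
then its naturally oriented zero set is Poincar\'e dual to the first Chern class.
For the trivial bundle this gives the ``only if'' part.

Conversely, orient $L$ so that $[L]=0$, and take a compatibly oriented tubular
neighbourhood $U\cong L\times\C$ with fibre coordinate $\zeta$.
Glue the trivial line bundles over $M\smallsetminus L$ and $U$ by multiplication by $\zeta$.
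The sections $1$ and $\zeta$ fit together into a section with transverse zero set $L$.
The bundle thus has zero first Chern class and is trivial.
In a trivialisation, the section is a defining function of $L$.
\end{proof}

In particular, the complex tangents of a generic immersion form a null-homologous link.
That this can be read off from $\Delta_F$ is also observed in \cite[\S1]{SS}.

\section{Graphs over an immersed hypersurface}\label{sect:graph}
Ahern and Rudin \cite{AR} found a totally real $3$-sphere as the graph of a function
over $S^3\subset\C^2$, and Elgindi \cite{El1} used such graphs to study knots.
For a general $M$ we replace the round sphere by an immersed hypersurface.

\begin{proposition}\label{prop:init}
There is an embedding $(g,h)\co M\to\C^2\times\C$ such that $g$ is an immersion.
\end{proposition}

\begin{proof}
By Hirsch \cite{Hi}, every closed orientable $3$-manifold embeds in $\R^5$.
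The normal bundle is an oriented plane bundle. Its Euler class vanishes, as it does
for any closed oriented submanifold of a Euclidean space \cite[\S11]{MS}, so it is trivial.
The Compression Theorem \cite{RS1} states that a compact $m$-manifold embedded in
$\R^q\times\R$ with a nowhere zero normal vector field, where $q>m$, can be isotoped
together with the field until the latter is parallel to the factor $\R$.
For $m=3$ and $q=4$ we obtain an embedding into $\R^4\times\R\subset\C^2\times\C$
whose projection to $\R^4$ is an immersion.
\end{proof}

Fix such $g=(g_1,g_2)$ and $h$. The formula
\begin{equation}\label{eq:Z}
dg_1\wedge dg_2\wedge du=(Zu)\,\Omega ,
\end{equation}
for all functions $u$, defines a complex vector field $Z$ on $M$
(the tangential Cauchy--Riemann operator of $g$). By definition, $\Delta_{(g,u)}=Zu$.

\begin{proposition}\label{prop:graph}
\textup{(a)} There is an $\varepsilon>0$ such that $(g,u)$ is an embedding
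whenever $|u-h|<\varepsilon$ on $M$.

\textup{(b)} The vector fields $\re Z$ and $\im Z$ are linearly independent at every point.
\end{proposition}

\begin{proof}
(a) Since $g$ is locally injective, the pairs $(p,q)$ with $p\ne q$ and $g(p)=g(q)$
form a compact subset of $M\times M$. On this set $h(p)\neq h(q)$, so that
$|h(p)-h(q)|\ge2\varepsilon$ for some $\varepsilon>0$.
If $|u-h|<\varepsilon$, then $(g,u)$ is an injective immersion, hence an embedding.

(b) Let $p\in M$. A complex linear change of coordinates in $\C^2$ only multiplies $Z$
by a nonzero constant, so we may assume that $dg_p(T_pM)=\C\times\R$.
Then $dg_1=dx+i\,dy$ and $dg_2=ds$ at $p$, for suitable local coordinates $(x,y,s)$.
By \eqref{eq:Z}, $Z_p$ is a nonzero multiple of $\partial_x+i\partial_y$.
\end{proof}

\section{A corrugation}\label{sect:corr}
The next proposition removes unwanted zeros.
It is an elementary instance of the idea of convex integration \cite{Gr}.
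The oscillation is Thurston's figure-eight corrugation \cite{Le},
written without integrals in the manner of Theilli\`ere \cite{Th},
who has applied such formulae to totally real maps.
All that we need is the identity
\begin{equation}\label{eq:square}
(1+2ir\cos\theta)^2=(1-2r^2)+4ir\cos\theta-2r^2\cos2\theta\qquad(r,\theta\in\R).
\end{equation}
The left-hand side has modulus at least $1$, although its mean value $1-2r^2$
can be arbitrarily small.

\begin{proposition}\label{prop:corr}
Let $Z$ be any complex vector field on $M$, and let $t$ be a real function on an open set
$V\subset M$ such that $Zt$ has no zeros. Let $\psi$ and $b$ be functions on $M$ such that
$\psi$ has no zeros in $V$ and $\supp b\subset V$.
Then for every $\varepsilon>0$ there is a function $v$ on $M$, with $\supp v\subset V$ and
$|v|<\varepsilon$, such that $\psi+b+Zv$ has no zeros in $V$.
\end{proposition}

\begin{proof}
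Take a cut-off function $\chi$ which equals $1$ on $\supp b$ and has compact support
$K\subset V$. For a constant $0<c<1/\sqrt2$, put
\[
r=c\chi,\qquad \Psi=\frac{\psi}{1-2r^2}.
\]
As $c$ tends to $1/\sqrt2$, $|\Psi|$ tends to infinity uniformly on $\supp b$.
We can therefore fix $c$ so that $|b|\le|\Psi|/2$ everywhere. For $N>0$ define
\[
v=\frac{\Psi}{N\cdot Zt}\,\bigl(4ir\sin Nt-r^2\sin2Nt\bigr)
\]
on $V$, and $v=0$ outside $K$. Then $v=O(1/N)$ uniformly as $N\to\infty$.
In $Zv$, the terms in which $Z$ does not fall on a sine are also $O(1/N)$.
Since $\psi=(1-2r^2)\Psi$, the identity \eqref{eq:square} gives
\[
\psi+Zv=\Psi\cdot(1+2ir\cos Nt)^2+O(1/N)
\]
on $K$, and hence
\begin{equation}\label{eq:bound}
|\psi+b+Zv|\ \ge\ |\Psi|-|b|-O(1/N)\ \ge\ |\psi|/2-O(1/N).
\end{equation}
For large $N$ this is positive on $K$, and $|v|<\varepsilon$.
Outside $K$ we have $\psi+b+Zv=\psi$.
\end{proof}

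\section{Prescribing the zeros of a derivative}\label{sect:zeros}

\begin{theorem}\label{thm:zeros}
Let $Z$ be a complex vector field on $M$ whose real and imaginary parts are everywhere
linearly independent, and let $L$ be a link with a defining function $\varphi$.
Then for every function $h$ and every $\varepsilon>0$ there is a function $u$
such that $|u-h|<\varepsilon$ and $Zu$ is a defining function of $L$.
\end{theorem}

\begin{proof}
We first solve $Zu=\varphi$ to first order along $L$.
Let $\zeta=x+iy$ be the fibre coordinate of a tubular neighbourhood $U$ of $L$, and put
\[
\tau=x\,\overline{Zx}+y\,\overline{Zy}.
\]
On $L$ we have $\tau=0$ and $Z\tau=|Zx|^2+|Zy|^2$. The latter is positive,
because $\re Z$ and $\im Z$ cannot both be tangent to $L$.
Shrink $U$ so that $Z\tau$ has no zeros in it.
If $j\ge1$ and two functions $w$, $a$ on $U$ satisfy $Zw-\varphi=a\tau^{j-1}$, then
\begin{equation}\label{eq:taylor}
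Z\Bigl(w-\frac{a\,\tau^{j}}{j\,Z\tau}\Bigr)-\varphi
=-\tau^{j}\,Z\Bigl(\frac{a}{j\,Z\tau}\Bigr).
\end{equation}
Start from $w=h$ and make this correction for $j=1$ and then for $j=2$.
The resulting function $w$ equals $h$ on $L$ and satisfies $Zw-\varphi=O(|\zeta|^2)$.
Put $u_0=h+\alpha\cdot(w-h)$, where $\alpha$ is a cut-off function equal to $1$ near $L$
and supported in the part of $U$ where $|w-h|<\varepsilon/2$.
Then $|u_0-h|<\varepsilon/2$ on $M$, and the error $e=Zu_0-\varphi$ is $O(|\zeta|^2)$ near $L$.
Since $0$ is a regular value of $\varphi$, the modulus $|\varphi|$ is bounded below
near $L$ by a positive multiple of $|\zeta|$. Therefore
\begin{equation}\label{eq:error}
|e|\le|\varphi|/2\quad\text{on a neighbourhood $U'$ of $L$.}
\end{equation}

Next we remove the zeros outside $L$.
Take a cut-off function $\beta$ equal to $1$ near $L$ and supported in $U'$
(if $L$ is empty, take $\alpha=\beta=0$), and write
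\[
Zu_0=\psi_0+b,\qquad \psi_0=\varphi+\beta e,\qquad b=(1-\beta)e .
\]
By \eqref{eq:error} the zero set of $\psi_0$ is $L$, and $\supp b$ is disjoint from $L$.
Since $Z$ vanishes nowhere, we can cover $\supp b$ by charts
$V_1,\dots,V_m\subset M\smallsetminus L$, each having a real coordinate $t_j$
such that $Zt_j$ has no zeros. By a partition of unity, write $b=b_1+\dots+b_m$
with $\supp b_j\subset V_j$. For $j=1,\dots,m$ in turn, Proposition~\ref{prop:corr}
gives a function $v_j$, supported in $V_j$ and with $|v_j|<\varepsilon/(2m)$, such that
\[
\psi_j=\psi_{j-1}+b_j+Zv_j
\]
has no zeros in $V_j$. As $\psi_j=\psi_{j-1}$ outside $V_j$, its zero set is again $L$.

The function $u=u_0+v_1+\dots+v_m$ satisfies $|u-h|<\varepsilon$, and $Zu=\psi_m$
has zero set $L$. Near $L$ we have $Zu=Zu_0=\varphi+O(|\zeta|^2)$,
so $0$ is a regular value of $Zu$.
\end{proof}

\section{Realising knots and links}\label{sect:main}
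The theorem of Kasuya and Takase now follows at once.

\begin{theorem}[Kasuya and Takase {\cite[Theorem~8.1]{KT}}]\label{thm:main}
A link $L$ in a closed orientable $3$-manifold $M$ is the set of complex tangents of a
generic smooth embedding $F\co M\to\C^3$ if and only if $[L]=0$ in $H_1(M;\Z)$.
\end{theorem}

\begin{proof}
If such an $F$ exists, then $\Delta_F$ is a defining function of $L$,
and $[L]=0$ by Proposition~\ref{prop:def}.

If $[L]=0$, then $L$ has a defining function by the same proposition.
Take $g$, $h$, $Z$ and $\varepsilon$ as in \S\ref{sect:graph}.
By Proposition~\ref{prop:graph}(b) and Theorem~\ref{thm:zeros}, there is a function $u$
with $|u-h|<\varepsilon$ such that $Zu$ is a defining function of $L$.
Then $F=(g,u)$ is an embedding by Proposition~\ref{prop:graph}(a).
Since $\Delta_F=Zu$, it is generic and its set of complex tangents is $L$.
\end{proof}

For the unit sphere we may take $g$ to be the inclusion and $h=0$.

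\begin{corollary}\label{cor:sphere}
For any link $L$ in the unit sphere $S^3\subset\C^2$, there is a smooth function
$u\co S^3\to\C$ whose graph is generic and has its complex tangents exactly over $L$.
\end{corollary}

We close with two remarks, on which the proof above does not depend.

\begin{remark}\label{rmk:generic}
The word ``generic'' does not appear in the statement of \cite[Theorem~8.1]{KT},
but it is a hypothesis of \cite[Theorem~2.1]{KT}, from which the ``only if'' part is deduced there.
It only strengthens the ``if'' part, and the ``only if'' part is false without it.
In fact, \textit{every} link $L\subset M$ is the set of complex tangents of some smooth embedding.

To see this, let $\varphi$ equal $|\zeta|^2$ near $L$ and be positive outside $L$.
In the proof of Theorem~\ref{thm:zeros}, apply \eqref{eq:taylor} for $j=1,2,3$.
Then $e=O(|\zeta|^3)$, so \eqref{eq:error} still holds, and the rest of the construction
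gives an embedding $(g,u)$ such that the zero set of $Zu$ is $L$.
This applies, for example, to $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$.
\end{remark}

\begin{remark}\label{rmk:compress}
The Compression Theorem can be proved by rippling (see \cite{RS2}), and the case used in
Proposition~\ref{prop:init} follows from one more corrugation.
Let $M\subset\R^5$ have an orthonormal normal frame $n_1,n_2$.
After a rotation, the last coordinate restricts to a Morse function $t$ on $M$.
Along $M$ write $\partial_5=X+a_1n_1+a_2n_2$, where $X$ is the gradient of $t$,
and put $a=a_1+ia_2$. At the finitely many zeros of $X$ we have $|a|=1$.
By cutting off local logarithms of $-a$ and exponentiating, we obtain a nowhere zero
function $\psi$ on $M$ which equals $-a$ near these points.
Apply the construction of Proposition~\ref{prop:corr} with
$Z=X$, $V=\{X\ne0\}$ and $b=-a-\psi$.
It gives $v=O(1/N)$ with $dv=O(1)$ and, by \eqref{eq:bound},
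\[
|Xv-a|\ge|\psi|/2-O(1/N)\quad\text{on $M$.}
\]
For large $N$, the map $E(p)=p+(\re v)\,n_1+(\im v)\,n_2$ is a section of a tubular
neighbourhood of $M$, hence an embedding.
Suppose that $dE(Y)=\partial_5$ for a tangent vector $Y$.
The tangential component of this equation gives $Y=X+O(1/N)$, and the normal
component gives $Yv=a+O(1/N)$. Thus $Xv-a=O(1/N)$ at that point, which is impossible
for large $N$. So $E$ projects to an immersion into $\R^4$.
\end{remark}

\end{document}
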